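# A short proof of the Khmaladze–Koul theorem, and its exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theorem 4.1 of Khmaladze and Koul (2009) states that the martingale transform of the residual empirical process in nonparametric regression converges to Brownian motion on the closed interval $[0,1]$. We give a short proof in which one deterministic inequality controls both the main term and the remainder. As printed, the theorem is false, already for Laplace errors, so its hypotheses need repair. We prove it under a condition that is necessary and sufficient, and we deduce the original statement with explicit corrections. Counterexamples show that none of the corrections can be dropped.

## 1. Introduction

### 1.1 Setting

We use the model of Khmaladze and Koul [KK], written in the time $t=F(x)$. Let $Y_i=m(X_i)+e_i$, with residuals $\hat e_i=Y_i-\hat m_n(X_i)$. The errors are i.i.d. with distribution function $F$, which has an absolutely continuous density $f$ and finite Fisher information. Put
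$$\psi=(-f'/f)\circ F^{-1}\in L^2=L^2(0,1).$$
As in [KK], $\psi$ has bounded variation on compact subsets of $(0,1)$. We take it right-continuous. Then $f$ does not vanish on $\{0<F<1\}$, and
$$\int_t^1\psi=f(F^{-1}(t))>0\quad(0<t<1),\qquad \int_0^1\psi=0.$$

Let $U_i=F(e_i)$ and $\hat U_i=F(\hat e_i)$. The transform evaluates $\psi$ at $\hat U_i$, so we assume $\hat U_i\in(0,1)$. This is automatic when $F$ has full support. Define the signed measures
$$u_n=n^{-1/2}\sum_{i\le n}(\delta_{U_i}-dt),\qquad \hat u_n=n^{-1/2}\sum_{i\le n}(\delta_{\hat U_i}-dt).$$
Write $\nu(h)=\int h\,d\nu$, and write $\nu(t,1)$ for the mass of the interval $(t,1)$. Fix $0<\beta<1/2$ and put
$$q(t)=(1-t)^\beta,\qquad S_\varepsilon(\nu)=\sup_{1-\varepsilon<t<1}\frac{|\nu(t,1)|}{q(t)},\qquad \|\nu\|_q=S_1(\nu).$$

Call the estimator $\hat m_n$ **admissible** if it satisfies assumptions (1.1) and (4.1) of [KK]:

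- **(E1)** $\hat u_n=u_n+R_n\psi\,dt+\xi_n$, where $R_n$ is a random variable and $\sup_t|\xi_n(t,1)|=o_P(1)$.
- **(E2)** $\lim_{\varepsilon\downarrow0}\limsup_n P(S_\varepsilon(\hat u_n)>\eta)=0$ for every $\eta>0$.

One may replace $\limsup_n$ by $\sup_n$, since $S_\varepsilon(\hat u_n)\to0$ for each fixed $n$.

Let $\mu_t$ and $V_t$ be the mean and variance of $\psi$ under the uniform law on $(t,1)$. Set
$$\kappa(t)=\frac{\psi(t)-\mu_t}{(1-t)V_t}\qquad(\kappa(t)=0\text{ if }V_t=0),$$
$$k_t(s)=\Big[\frac1{1-t}+\kappa(t)(\psi(s)-\mu_t)\Big]1_{\{s>t\}},\qquad \lambda(t)=\frac1{1-t}+\kappa(t)(\psi(t)-\mu_t).$$
In the notation of [KK], $k_t(s)=\gamma(t)^T\Gamma_t^{-1}\gamma(s)$ for $s>t$, and $\lambda(t)=\gamma(t)^T\Gamma_t^{-1}\gamma(t)$. This includes their convention for singular $\Gamma_t$, which is the case $V_t=0$. The transformed process is
$$w_n(\varphi)=\hat u_n(\varphi)-K(\varphi,\hat u_n),\qquad K(\varphi,\nu)=\int_0^1\varphi(t)\,\nu(k_t)\,dt.$$
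On the class $\mathcal I=\{1_{(0,\tau]}:0\le\tau\le1\}$ it is the process $w_n(F^{-1}(\tau))$ of [KK]. Finally, put
$$A\varphi(s)=\int_0^s\varphi(t)k_t(s)\,dt,\qquad T\varphi=\varphi-A\varphi.$$

Throughout, $\varphi\in L^2$ is such that the integral $A\varphi(s)$ converges absolutely for every $s\in(0,1)$, as the definition of $w_n(\varphi)$ requires. This is no restriction if all $V_t>0$. Indeed, $(1-t)V_t=\min_c\int_t^1(\psi-c)^2$ is nonincreasing, so $V_{t_0}>0$ implies
$$|\kappa|\le C(1+|\psi|),\qquad \lambda\le C(1+\psi^2)\qquad\text{on }(0,t_0].\tag{1}$$
Constants $C$ may change from line to line. We write $\Rightarrow$ for weak convergence, and $b$ for standard Brownian motion, so that $E\,b(\varphi)b(\tilde\varphi)=\langle\varphi,\tilde\varphi\rangle$.

### 1.2 The printed theorem

Theorem 4.1 of [KK] assumes:

- **(a)** $\psi$ is monotone near $1$.
- **(b)** $\lambda(t)\le C(1-t)^{-1-2\delta}$ near $1$, for some $\delta<\beta$.
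- **(c)** $\big|\int_{(t,1)}q\,d\psi\big|\le C|\psi(t)-\mu_t|$.

Fix $\alpha<\beta-\delta$, and let $\Phi_\varepsilon$ be the class of $\varphi\in L^2$ with
$$|\varphi(t)|\le C\lambda(t)^{-1/2}(1-t)^{-1/2-\alpha}\qquad(t>1-\varepsilon).\tag{2}$$
The theorem asserts that, for every admissible estimator:

- **(I)** $\sup_{\varphi\in\Phi_\varepsilon}|K(\varphi,\xi_n)|=o_P(1)$.
- **(I′)** $w_n\Rightarrow b$ in $\ell^\infty(\Phi\cap\Phi_\varepsilon)$ for every Donsker class $\Phi$.
- **(II)** If $\delta\le\alpha$, then $w_n(F^{-1}(\cdot))\Rightarrow b$ in $D[0,1]$.

**This statement is false.** Take the Laplace law, which [KK] explicitly include. Here $\psi=-1$ on $(0,\frac12)$ and $\psi=1$ on $[\frac12,1)$, and (a)–(c) hold. For $t<\frac12$ one has $k_t=1_{(t,1/2)}/(\frac12-t)$. Hence, if no $\hat U_i$ equals $\frac12$,
$$w_n(1_{(0,1/2]})=n^{-1/2}\sum_{i:\,\hat U_i<1/2}\big(1+\log(1-2\hat U_i)\big).$$
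Let $\hat U_1=(1-e^{-n})/2$ and $\hat U_i=U_i$ for $i\ge2$. Then (E1) holds with $R_n=0$ and $|\xi_n(t,1)|\le n^{-1/2}$. Condition (E2) holds because it holds for $u_n$, and for $\varepsilon<\frac12$ we have $S_\varepsilon(\hat u_n)=S_\varepsilon(u_n)$ unless $U_1>1-\varepsilon$. But $w_n(1_{(0,1/2]})=-\sqrt n+O_P(1)$.

In this and all other negative results, we take $m=0$ and a continuously distributed covariate. Then $e_i=Y_i$, and any residuals that are functions of $e_1,\dots,e_n$ come from an estimator, namely one with $\hat m_n(X_i)=Y_i-\hat e_i$. Such estimators are artificial. They show that the stated hypotheses are insufficient, and say nothing against the usual smoothers.

### 1.3 Results

For right-continuous $h$, let $\|h\|_*=\int_{(0,1)}q\,|dh|$. This is infinite if $h$ is not locally of bounded variation. For a class $\mathcal F\subset L^2$, put
$$B(\mathcal F)=\sup_{\varphi\in\mathcal F}\|A\varphi\|_*.$$
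The functions $A\varphi$ are right-continuous because $\psi$ is.

**Theorem 1 (exact form).**

1. Suppose $B(\mathcal F)<\infty$. For every admissible estimator,
$$\sup_{\varphi\in\mathcal F}|K(\varphi,\xi_n)|\le B(\mathcal F)\,\|\xi_n\|_q=o_P(1).$$
If $\mathcal F$ is Donsker, then $w_n-\xi_n\Rightarrow b$ in $\ell^\infty(\mathcal F)$. In that case $w_n\Rightarrow b$ whenever
$$\sup_{\varphi\in\mathcal F}|\xi_n(\varphi)|=o_P(1).\tag{R}$$
Condition (R) is automatic for $\mathcal I$, and for classes of right-continuous functions with $\sup\|\varphi\|_*<\infty$.

2. If $B(\mathcal F)=\infty$, then $\sup_{\mathcal F}|K(\varphi,\xi_n)|\to\infty$ in probability for some admissible estimator.

3. In each of the following cases, $\sup_{\mathcal F}|w_n(\varphi)|\to\infty$ in probability for some admissible estimator:
   - $\mathcal F=\mathcal I$ and $B(\mathcal I)=\infty$;
   - $\mathcal F$ is an $L^2$-bounded class of right-continuous functions, $B(\mathcal F)<\infty$ and $\sup\|\varphi\|_*=\infty$.

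Thus conclusion (I) holds on $\mathcal F$ for all admissible estimators **if and only if** $B(\mathcal F)<\infty$. The convergence in (II) holds for all admissible estimators **if and only if** $B(\mathcal I)<\infty$. In this sense the proof below covers every true case of the printed theorem.

To state explicit hypotheses, put $J(t)=\int_{(t,1)}q\,|d\psi|$. Under (a), this is the left side of (c) for $t$ near $1$.

**Theorem 2 (the Khmaladze–Koul theorem, corrected).** Suppose that all $V_t>0$, that (b) holds, and that
$$J(t)\le C\,q(t)\,|\psi(t)-\mu_t|\quad\text{near }1.\tag{c′}$$
Let $\alpha<\beta-\delta$ and $0<\varepsilon<1$, and let $\mathcal F\subset\Phi_\varepsilon$ satisfy
$$\sup_{\varphi\in\mathcal F}\int_0^{1-\varepsilon}|\varphi|(1+J)^2\,dt<\infty.\tag{L}$$
Then $B(\mathcal F)<\infty$. Consequently (I) holds on $\mathcal F$, and (I′) holds on $\mathcal F$ if $\mathcal F$ is Donsker and (R) holds. If $\delta\le\alpha$ and $J\in L^2$, then (II) holds.

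If $\psi$ is monotone near $0$, then $J\le C(1+|\psi|)$, so $J\in L^2$. Condition (L) then holds for all uniformly bounded classes. It holds for all $L^2$-bounded classes if, in addition, $\psi\in L^4$ near $0$.

There are four changes from the printed statement.

| Change | Why it cannot be dropped |
|---|---|
| The factor $q(t)$ in (c′) | Example 1 |
| Condition (L) away from the right end | Examples 2 and 3 |
| Condition (R) for general Donsker classes | Example 4 |
| In the singular case, (E2) is also imposed where the rank of $\Gamma_t$ drops (Proposition 3) | The Laplace example above |

Condition (c′) is what the original proof actually uses. The display after (4.6) in [KK] treats $\int_{1-\varepsilon}^1|\varphi|\lambda$ as small. That integral diverges for $\varphi=1$, and the estimate invoked there concerns $\int_{1-\varepsilon}^1|\varphi|q\lambda$.

### 1.4 Previous work and what is new

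The transform and its Brownian limit are due to Khmaladze [K]. A function-indexed version for parametric regression is in [KK04]. The argument in [KK] is the only one we know for the present theorem on the closed interval. Later work such as [CBD] stops short of the right endpoint.

That argument treats the main term and the remainder by different methods. The main term needs two preliminary limit theorems, which rest on equicontinuity and second-moment bounds. The remainder is a double integral, which is cut into four pieces that are estimated separately. The covariance of the limit is taken as known.

Here the transform is moved from the random measure to the test function. The single inequality $|K(\varphi,\nu)|\le\|A\varphi\|_*\|\nu\|_q$ then handles both terms, and the product rule bounds $\|A\varphi\|_*$. No result of [KK] is used in the proof, and the covariance is derived along the way. This proof, the exact criterion and the counterexamples are, to our knowledge, new.

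The ingredients are familiar. Integration by parts combined with continuous mapping is a standard device; see [BZ] and [RW]. The identity $\langle k_t,k_s\rangle=k_t(s)$ in Step 1 is the self-reproducing property of Föllmer, Wu and Yor; see [AW].

We use general facts on weak convergence [VW, Chapter 1] and one classical theorem, the power-weight case of the Chibisov–O'Reilly theorem [O].

**(W)** *For $0<\beta<1/2$, the process $t\mapsto u_n(t,1)/q(t)$ converges weakly in $\ell^\infty(0,1)$ to a tight limit, whose paths extend continuously to $[0,1]$ and vanish at $1$.*

In particular, $u_n$ satisfies (E2). This fact is also used in [KK].

## 2. The proof

This section proves Theorem 1(1) and Theorem 2. It does not depend on the later sections.

### Step 1. $T$ is an isometry

The definition of $k_t$ gives $\langle k_t,p\rangle=p(t)$ for $p=1$ and $p=\psi$, hence for all $p\in\operatorname{span}\{1,\psi\}$. On $(t,1)$, the function $k_t$ is itself such a $p$. Therefore
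$$\|k_t\|_2^2=\lambda(t),\qquad \langle k_t,k_s\rangle=k_t(s)\quad(t<s).$$
If $\lambda$ is bounded on $\{\varphi\ne0\}$, Fubini's theorem gives
$$\|A\varphi\|_2^2=2\iint_{t<s}\varphi(t)\varphi(s)k_t(s)\,dt\,ds=2\langle A\varphi,\varphi\rangle,\qquad \langle A\varphi,p\rangle=\langle\varphi,p\rangle.$$
Equivalently,
$$\|T\varphi\|_2=\|\varphi\|_2,\qquad T\varphi\perp1,\qquad T\varphi\perp\psi.\tag{3}$$
This extends to general $\varphi$, because $T(\varphi1_{\{\lambda\le j\}})$ is Cauchy in $L^2$ by (3) and converges pointwise to $T\varphi$.

Let $\mathcal M$ be the space of linear combinations of $dt$, $\psi\,dt$ and point masses in $(0,1)$ that have total mass zero. It contains $u_n$, $\hat u_n$ and $\xi_n$. On $\mathcal M$ we have $K(\varphi,\nu)=\nu(A\varphi)$. For a point mass this is the definition of $A$, and for $p\,dt$ both sides equal $\langle\varphi,p\rangle$. So (E1) and (3) give
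$$w_n(\varphi)=\hat u_n(T\varphi)=u_n(T\varphi)+\xi_n(\varphi)-\xi_n(A\varphi).\tag{4}$$

### Step 2. One inequality

Let $\nu\in\mathcal M$ and $\|h\|_*<\infty$. Integrating $h(s)=h(0+)+\int_{(0,s]}dh$ against $\nu$ gives
$$\nu(h)=\int\nu[r,1)\,dh(r).$$
Fubini's theorem applies because $\int_r^1|\psi|\le\|\psi\|_2(1-r)^{1/2}$, so that $|\nu|[r,1)=O(q(r))$. Hence
$$|\nu(h)|\le\|h\|_*\,\|\nu\|_q.\tag{5}$$

### Step 3. $\|\xi_n\|_q=o_P(1)$

First, $R_n=O_P(1)$. Given $\eta>0$, use (E2) and (W) to choose $t<1$ with
$$\limsup_nP\big(|\hat u_n(t,1)|+|u_n(t,1)|>1\big)<\eta.$$
Then (E1) gives $\limsup_nP(|R_n|\int_t^1\psi>2)\le\eta$, and $\int_t^1\psi>0$.

Now (E1) and the Cauchy–Schwarz inequality give, for every $\varepsilon\in(0,1)$,
$$\|\xi_n\|_q\le\varepsilon^{-\beta}\sup_t|\xi_n(t,1)|+S_\varepsilon(\hat u_n)+S_\varepsilon(u_n)+|R_n|\,\|\psi\|_2\,\varepsilon^{1/2-\beta}.$$
Let $n\to\infty$ and then $\varepsilon\downarrow0$.

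### Step 4. Proof of Theorem 1(1)

Apply (5) with $h=A\varphi$ and $\nu=\xi_n$. With Step 3, this proves the first assertion.

Next, identify $\nu\in\mathcal M$ with the function $\nu(\cdot,1)/q\in\ell^\infty(0,1)$. By (5), the map $\nu\mapsto(\nu(A\varphi))_{\varphi\in\mathcal F}$ is a bounded linear map into $\ell^\infty(\mathcal F)$. It extends to the closure of $\mathcal M$, which carries the limit law in (W). By continuous mapping, $u_n(A\,\cdot)$ is asymptotically tight.

If $\mathcal F$ is Donsker, then $u_n(T\,\cdot)=u_n-u_n(A\,\cdot)$ is asymptotically tight too. By (3) and the central limit theorem, its finite-dimensional distributions converge to those of $b$. So $u_n(T\,\cdot)\Rightarrow b$, and (4) gives $w_n-\xi_n\Rightarrow b$.

For $\mathcal I$, condition (R) is part of (E1). If $\sup\|\varphi\|_*<\infty$, it follows from (5) and Step 3. ∎

### Step 5. Proof of Theorem 2

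Put $G(s)=\int_0^s\varphi\kappa$. Then
$$A\varphi(s)=\int_0^s\varphi(t)\Big(\frac1{1-t}-\kappa(t)\mu_t\Big)dt+\psi(s)G(s).$$
The product rule gives
$$d(A\varphi)=\varphi\lambda\,ds+G\,d\psi.\tag{6}$$
By Tonelli's theorem,
$$\|A\varphi\|_*\le\int_0^1|\varphi|\,\big(q\lambda+|\kappa|J\big)\,dt.\tag{7}$$

Choose $t_0\in[1-\varepsilon,1)$ so that (b) and (c′) hold on $(t_0,1)$. There (c′) gives $|\kappa|J\le Cq\lambda$. By (2) and (b), the integrand in (7) is therefore at most $C(1-t)^{\beta-\delta-\alpha-1}$, which is integrable.

On $(0,t_0]$ we have $|\psi|\le|\psi(t_0)|+J/q(t_0)$. By (1), the integrand is at most $C|\varphi|(1+J)^2$. Its integral over $(0,1-\varepsilon]$ is uniformly bounded by (L). On $(1-\varepsilon,t_0]$ it is uniformly bounded by (2), since $\lambda\ge1$.

Thus $B(\mathcal F)<\infty$, and Theorem 1(1) gives (I) and (I′).

If $\delta\le\alpha$, then (b) shows that $\mathcal I$ satisfies (2) for suitable $C$ and $\varepsilon$. If $J\in L^2$, then $\mathcal I$ satisfies (L). Since $\mathcal I$ is Donsker, $w_n(F^{-1}(\cdot))\Rightarrow b$ in the uniform norm, and hence in $D[0,1]$. ∎

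## 3. The standard examples and the singular case

The nonsingular examples of [KK] all satisfy (c′). Write $x=F^{-1}(t)\to\infty$.

- **Logistic.** Here $J=2(1-t)q/(1+\beta)$ and $\mu_t-\psi(t)=1-t$.
- **Normal.** For $y\ge x>0$ we have $1-F(y)\le(1-t)e^{-x(y-x)}$. So $J\le q/(\beta x)$, while $\mu_t-\psi(t)\sim1/x$.
- **Student, with $d$ degrees of freedom.** Here $J\le q\psi\sim(d+1)q/x$ and $\psi(t)-\mu_t\sim1/x$.

In each case $\psi\in L^4$, $\psi$ is monotone near $0$, and (b) holds with $\delta=0$ [KK, Section 2]. So Theorem 2 gives (II), and it applies to every $L^2$-bounded subclass of $\Phi_\varepsilon$.

Now suppose that some $V_t=0$. Then $\psi$ is constant on a maximal interval $[t_*,1)$, with $t_*>0$. Theorem 1 still applies, but $B$ may be infinite. The remedy is to treat $t_*$ as a second right endpoint:

- **(E3)** Condition (E2) also holds with $S_\varepsilon(\hat u_n)$ replaced by $\sup_{t_*-\varepsilon<t<t_*}|\hat u_n(t,t_*)|/(t_*-t)^\beta$.

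Put $v(t)=\int_{(t,t_*]}|d\psi|$ and
$$M(t)=\begin{cases}1+|\kappa(t)|\,v(t)\,(t_*-t)^\beta,&t<t_*,\\ (1-t)^{\beta-1},&t\ge t_*.\end{cases}$$

**Proposition 3.** Assume (E1)–(E3) and $\sup_{\mathcal F}\int|\varphi|M<\infty$. Then $\sup_{\mathcal F}|K(\varphi,\xi_n)|=o_P(1)$. If $\mathcal F$ is Donsker, then $w_n-\xi_n\Rightarrow b$ in $\ell^\infty(\mathcal F)$.

*Proof.* Give $\mathcal M$ the norm
$$\|\nu\|=\|\nu\|_q+\sup_{t<t_*}\frac{|\nu(t,t_*)|}{(t_*-t)^\beta}.$$
For $t\ge t_*$ we have $\nu(k_t)=\nu(t,1)/(1-t)$. For $t<t_*$, substituting $\psi(s)=\psi(t_*)-\int_{(s,t_*]}d\psi$ gives
$$\nu(k_t)=\Big[\frac1{1-t}+\kappa(t)(\psi(t_*)-\mu_t)\Big]\nu(t,1)-\kappa(t)\int_{(t,t_*]}\nu(t,r)\,d\psi(r).$$
Here $|\psi(t_*)-\mu_t|\le Cv(t)(t_*-t)$ and $|\nu(t,r)|\le2(t_*-t)^\beta\|\nu\|$. Thus $|\nu(k_t)|\le CM(t)\|\nu\|$ for all $t$, and
$$\sup_{\mathcal F}|K(\varphi,\nu)|\le C\|\nu\|.$$

Apply (W) to the uniform variables $U_i-t_*$ modulo $1$. This gives the analogue of (W) for $u_n(t,t_*)/(t_*-t)^\beta$. The two weighted processes converge jointly, since each is asymptotically tight and their joint marginals converge. The last display of Step 3, applied also at $t_*$ with (E3), gives $\|\xi_n\|=o_P(1)$. Step 4 now applies with $\|\cdot\|$ in place of $\|\cdot\|_q$. ∎

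For the Laplace law, $M(t)=1+(\frac12-t)^{\beta-1}$ on $(0,\frac12)$. So $M$ is integrable, and (E3) restores (II).

## 4. The converse

**Lemma 4.** Let $h_j\in L^2$ be right-continuous, with $\|h_j\|_*>j^2$. There are an admissible estimator and indices $j_n$ such that $\xi_n(h_{j_n})\to\infty$ in probability.

*Proof.* The dual description of total variation is
$$\|h\|_*=\sup\Big\{\int h\zeta':\ \zeta\in C_c^\infty(0,1),\ |\zeta|\le q\Big\}.$$
Fix $j$, and choose $\zeta\in C_c^\infty(0,1)$ with $|\zeta|\le q/j$ and $\int h_j\zeta'>j$. For large $n$, the map $H_n(t)=t+n^{-1/2}\zeta(t)$ is an increasing bijection of $(0,1)$ with $H_n'\le2$.

Set $\hat U_i=H_n^{-1}(U_i)$ and $R_n=0$. Then
$$\xi_n(t,1)=-\zeta(t)+\big[u_n(H_n(t),1)-u_n(t,1)\big].$$
The bracket vanishes off the compact support of $\zeta$. It is uniformly $o_P(1)$ by the asymptotic equicontinuity of $u_n$. Hence $\|\xi_n\|_q\le1/j+o_P(1)$.

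Since $\hat U_i$ has density $H_n'$, the variable
$$\xi_n(h_j)=n^{-1/2}\sum_{i\le n}\big(h_j(\hat U_i)-h_j(U_i)\big)$$
has mean $\int h_j\zeta'>j$. Its variance is at most $\|h_j\circ H_n^{-1}-h_j\|_2^2$, which tends to $0$. This is clear for uniformly continuous functions. It extends to $L^2$ by density, because composition with $H_n^{-1}$ has norm at most $\sqrt2$.

So there are $n_1<n_2<\cdots$ such that, for $n\ge n_j$, the $j$-th construction satisfies
$$P\big(\|\xi_n\|_q\le2/j,\ \xi_n(h_j)>j\big)\ge1-1/j.$$
Use the $j$-th construction, and put $j_n=j$, for $n_j\le n<n_{j+1}$. Then $\|\xi_n\|_q=o_P(1)$, which with (W) gives (E1) and (E2). ∎

*Proof of Theorem 1(2) and (3).* If $B(\mathcal F)=\infty$, apply the lemma to $h_j=A\varphi_j$ for suitable $\varphi_j\in\mathcal F$. This proves part 2.

In both cases of part 3, $u_n(T\varphi_{j_n})$ is centered and has bounded variance by (3). For $\mathcal F=\mathcal I$, use the estimator just constructed. Then $\xi_n(\varphi_{j_n})=o_P(1)$, and (4) gives $w_n(\varphi_{j_n})\to-\infty$.

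In the other case, $\sup\|T\varphi\|_*=\infty$ by the triangle inequality. Apply the lemma to $h_j=T\varphi_j$. Then (4) gives $w_n(\varphi_{j_n})\to\infty$. ∎

## 5. The corrections cannot be dropped

We specify $F$ through $\psi$. Suppose that $\psi$ is bounded, $\int_0^1\psi=0$, and $g(t)=\int_t^1\psi\ge c\min(t,1-t)$ for some $c>0$. Then
$$F^{-1}(t)=\text{const}+\int_{1/2}^t\frac{ds}{g(s)}$$
defines a law with support $\mathbb R$, density $g\circ F$, score $\psi\circ F$ and all moments finite. Choose the constant to make the mean zero.

We also need a lower bound. If all $V_t>0$ and $\kappa$ has constant sign on $(0,\tau)$, then (6) gives
$$\|A1_{(0,\tau]}\|_*\ge\int_0^\tau|\kappa|J-\int_0^\tau q\lambda.\tag{8}$$

### Example 1. The printed condition (c) is insufficient

This happens even for a bounded nondecreasing score. Let $\beta=1/6$ and $\alpha=\delta=1/24$. Let $N$ run through $1,4,16,\dots$. Define $c_1=1$ and
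$$c_{j+1}=2^{1/3}c_j\quad(N\le j<2N),\qquad c_{j+1}=c_j/2\quad(2N\le j<4N).$$
Then $c_N=2^{-5(N-1)/9}$ and $c_{2N}=2^{(5-2N)/9}$, so $\sum c_j<\infty$. With $t_j=1-2^{-j}$, put
$$\psi=\sum_{j\ge1}c_j\big(1_{[t_j,1)}-2^{-j}\big).$$
The corresponding $g$ is positive and concave, so $\psi$ defines a law $F$.

*Condition (b) holds.* Let $t\in[t_{j-1},t_j)$. For $s>t$,
$$\psi(s)-\psi(t)=\sum_{i\ge j}c_i1_{\{s\ge t_i\}}.$$
Under the uniform law on $(t,1)$, the event $\{s\ge t_i\}$ has probability between $2^{j-i-1}$ and $2^{j-i}$. Hence $\mu_t-\psi(t)\ge c_j/2$, and Minkowski's inequality gives
$$\big((\mu_t-\psi(t))^2+V_t\big)^{1/2}\le c_j\sum_{l\ge0}2^{l/3-l/2}\le Cc_j.$$
The intervals $[t_j,t_{j+1})$ and $[t_{j+1},t_{j+2})$ have probabilities at least $1/4$ and $1/8$. The values of $\psi$ on them differ by $c_{j+1}\ge c_j/2$, so $V_t\ge c_j^2/128$. Therefore, up to absolute constants,
$$\mu_t-\psi(t)\asymp c_j,\qquad -\kappa(t)\asymp2^j/c_j,\qquad\lambda(t)\asymp1/(1-t).$$

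*Condition (c) holds.* On the same interval, $J(t)=J_j:=\sum_{i\ge j}d_i$, where $d_i=2^{-i/6}c_i$. The sequence $d_i$ has ratio $2^{1/6}$ from $N$ to $2N$, and ratio $2^{-7/6}$ from $2N$ to $4N$. Its peak in this block is $d_{2N}=c_N$. Since $c_{4N}\le c_N/2$, summing over blocks gives
$$c_N\le J_N\le Cc_N.$$
For $N\le j\le2N$, it follows that $J_j\le J_N\le Cc_j$. For $2N\le j<4N$, it follows that $J_j\le2d_j+J_{4N}\le Cc_j$. So (c) holds for every $t$.

*The conclusions fail.* For every $N$,
$$\int_{t_{N-1}}^{t_N}|\kappa|J\asymp J_N/c_N\ge1.$$
Thus $\int_0^1|\kappa|J=\infty$, while $\int_0^1q\lambda<\infty$. By (8), $B(\mathcal I)=\infty$. Theorem 1 shows that (I) and (II) both fail, although (a)–(c) hold, all $V_t>0$, and $J$ is bounded.

### Example 2. A condition on $\psi$ near $0$ is needed

Choose a smooth $r$ on $(0,1)$ with $|r|\le1$ and $\int_0^1r=0$, such that $r=0$ on $[\frac14,1)$ and $r(t)=\sin(1/t)$ near $0$. Let
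$$\psi(t)=2t-1+r(t)/4.$$
On $[\frac14,1)$ this is the logistic score, so (a), (b) and (c′) hold.

On $(0,\frac14)$ we have $\psi\le-\frac14$ and $\mu_t>0$. The left side of (c) is bounded, by integration by parts, so (c) holds for all $t$. On the same interval, $\lambda$ is bounded and $\kappa$ is negative and bounded away from $0$. Since $J(t)\asymp1/t$ near $0$, (8) gives $B(\mathcal I)=\infty$. So (I) and (II) fail.

### Example 3. A bound on the class is needed

The class $\Phi_\varepsilon$ contains the whole linear space $L^2(0,1-\varepsilon)$, so (I) requires a normalization. Even the unit ball of this space requires $\psi\in L^4(0,1-\varepsilon)$.

To see this, assume that all $V_t>0$ and that $J$ is finite. Take a bounded $\varphi$ in that ball which vanishes near $0$, and put $\varphi_j(t)=\varphi(t)\operatorname{sgn}\sin(jt)$. The corresponding functions $G$ in (6) vanish near $0$ and tend to $0$ uniformly. Hence
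$$\|A\varphi_j\|_*\to\int|\varphi|\,q\lambda.$$
Finiteness of $B$ on the ball therefore forces $\lambda\in L^2(0,1-\varepsilon)$. Since $\lambda(t)\ge(\psi(t)-\mu_t)^2/\|\psi\|_2^2$, this gives $\psi\in L^4(0,1-\varepsilon)$.

### Example 4. Condition (R) is needed

Let $F$ be logistic. Let $\varphi$ be continuous, supported in $[\frac14,\frac12]$ and of infinite variation. The class $\{\varphi\}$ is Donsker, lies in $\Phi_\varepsilon$ for $\varepsilon<\frac12$, and has $B<\infty$ by Theorem 2. By Theorem 1(3), $w_n(\varphi)$ diverges for some admissible estimator. So (I′) fails without (R).
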